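\documentclass[11pt]{amsart}
\usepackage{amssymb,geometry}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\def\e{\varepsilon}
\def\M{\widetilde M}
\def\X{\overline X}
\def\LL{\mathcal L}
\def\HH{\mathcal H}
\def\KK{\mathcal K}
\def\PP{\mathcal P}
\def\EE{\mathcal E}
\def\m{{\bf m}}
\def\Div{\operatorname{Div}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\title{Stable diffusions with large drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the unit tangent bundle of a closed negatively curved manifold, let $\m_\rho$ be the stationary measure of $\Delta^s+\rho\X$, where $\Delta^s$ is the Laplacian of the weak stable leaves and $\X$ is the geodesic spray. Ledrappier and Shu proved that $\m_\rho$ tends weakly to the Liouville measure as $\rho\to-\infty$. We show that, tested against H\"older functions, $\m_\rho$ is a $C^\infty$ function of $1/|\rho|$ up to $0$. Its Wasserstein distance to the Liouville measure has exact order $1/|\rho|$, unless the manifold is locally symmetric. If the Liouville measure does not have maximal entropy, the two measures are mutually singular outside a discrete set of parameters, which is finite for surfaces.
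\end{abstract}
\maketitle

\section{Statement of the results}

Throughout, $(M,g)$ is a closed connected $C^\infty$ Riemannian manifold of dimension $m\ge2$ with negative sectional curvature. We determine how fast, and in what sense, a natural family of stationary measures on $SM$ approaches the normalized Liouville measure $\m_L$.

Write $M=\M/G$, where $\M$ is the universal cover, and fix $o\in\M$. A unit vector is determined by its foot point and the endpoint of its geodesic ray, so $S\M=\M\times\partial\M$. The slices $\M\times\{\xi\}$ cover the weak stable leaves of the geodesic flow $\Phi_t$ and carry the metric of $\M$. Let $\Delta^s$ be their Laplacian, let $\X$ be the generator of $\Phi_t$, and put
\[\LL_\rho=\Delta^s+\rho\X.\]
A probability measure on $SM$ is \emph{$\LL_\rho$-harmonic} when it annihilates $\LL_\rho f$ for all $f\in C^\infty(SM)$. For $\rho$ smaller than the volume entropy $V$, there is exactly one such measure $\m_\rho$ (\cite{Ga} for $\rho=0$, \cite{Ham} in general). Its lift has the form $k_\rho(x,\xi)\,dx\,d\nu_\rho(\xi)$ with $k_\rho(o,\xi)=1$.

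Ledrappier and Shu identified the two ends of this family: $\m_\rho$ tends to the Burger--Roblin measure $\m_{BR}$ as $\rho\to V$ (\cite{LS19}), and to $\m_L$ as $\rho\to-\infty$ (\cite[Theorem 1.1]{LS18}). They obtained the second limit by showing that every weak* limit point satisfies Pesin's formula, which gives no rate.

Let $\lambda_x$ be the visual probability measure on $\partial\M$ seen from $x$. The density $k_L(x,\xi)=\frac{d\lambda_x}{d\lambda_o}(\xi)$ is smooth in $x$, and
\[q:=\Delta^s k_L/k_L\]
is a function on $SM$. For $0<\alpha\le1$, let $C^{0,\alpha}$ be the space of $\alpha$-H\"older functions on $SM$ and let $\|\cdot\|_{-\alpha}$ be the norm of its dual. Our main result is:

\begin{theo}\label{main} Let $0<\alpha\le1$.
\begin{itemize}
\item[i)] The map $\rho\mapsto\m_\rho\in(C^{0,\alpha})^*$ is real analytic on $(-\infty,V)$, and $\e\mapsto\m_{-1/\e}$ extends to a $C^\infty$ map on $[0,\infty)$ with value $\m_L$ at $0$. In particular, there are ${\bf n}_j\in(C^{0,\alpha})^*$ such that, for every $n\ge0$,
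\[\Big\|\m_\rho-\m_L-\sum_{j=1}^n|\rho|^{-j}{\bf n}_j\Big\|_{-\alpha}=O(|\rho|^{-n-1})\qquad(\rho\to-\infty).\]
\item[ii)] The first coefficient is $\displaystyle{\bf n}_1(f)=\int_0^\infty\Big(\int q\cdot f\circ\Phi_{-t}\,d\m_L\Big)dt$.
\item[iii)] If $M$ is locally symmetric, then $\m_\rho=\m_L$ for all $\rho<V$. Otherwise ${\bf n}_1\ne0$, and there is $C>0$ such that
\[\frac{C^{-1}}{1+|\rho|}\le\|\m_\rho-\m_L\|_{-\alpha}\le\frac{C}{1+|\rho|}\qquad\text{for all }\rho<V.\]
\end{itemize}
\end{theo}

Taking $\alpha=1$, we see that the Wasserstein distance satisfies $|\rho|\,W_1(\m_\rho,\m_L)\to c$, where $c=0$ exactly for locally symmetric metrics.

According to \cite[Remark 2.2]{LS18}, the obstacle to a direct study of the densities $k_\rho$ is that the Harnack inequality deteriorates as $\rho\to-\infty$. We show that these particular solutions obey uniform estimates.

\begin{theo}\label{dens} There are $\e_0>0$ and continuous versions of $k_\rho$, $\rho\le-1/\e_0$, with the following property. For each $l\ge1$, the map $\e\mapsto\nabla_x^l\log k_{-1/\e}$ extends to a map on $[0,\e_0]$ which is $C^\infty$ for the uniform norm and equals $\nabla_x^l\log k_L$ at $0$. In particular, for these $\rho$ and all $x,y,\xi$,
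\[\Big|\log\frac{k_\rho(y,\xi)}{k_\rho(x,\xi)}-\log\frac{k_L(y,\xi)}{k_L(x,\xi)}\Big|\le\frac{C\,d(x,y)}{|\rho|}.\]
\end{theo}

Transversally to the leaves there is no such strong convergence. Let $H\le V$ be the entropy of $\m_L$, and let $\EE$ be the set of $\rho<V$ for which $\m_\rho$ and $\m_L$ are not mutually singular.

\begin{theo}\label{sing} Assume $H<V$. Then $\EE\subset(-\infty,H]$, and $\EE$ has finitely many points in each bounded interval. If moreover $m=2$, then $\EE$ is finite.
\end{theo}

So when $H<V$, the convergence fails in total variation and, by the uniform boundedness principle, no rate is valid for all continuous test functions. The condition $H<V$ holds exactly when $M$ is not locally symmetric, by Katok's theorem \cite{Ka} for $m=2$ and according to the recent preprint \cite{OAI} for $m\ge3$. Our proofs do not use that preprint. We do not decide whether $\EE$ is empty; at $\rho=0$ this is Sullivan's conjecture on harmonic measure (\cite{Su}).

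Zero noise limits of hyperbolic systems were studied by Kifer \cite{Ki} and Cowieson--Young \cite{CY}. Spectral stability is known for random perturbations of Anosov maps (\cite{GL}), for elliptic perturbations of Anosov flows (\cite{DZ}) and for kinetic Brownian motion (\cite{Dr}). Here the noise is not hypoelliptic, and its coefficients are in general only H\"older continuous. We work instead with $Z=\nabla\log k_\rho$ and $\e=-1/\rho$, which satisfy
\begin{equation}\label{HJ}
\e(\Div Z+|Z|^2)+\<\X,Z\>=B,
\end{equation}
where $B=-\Div\X$. In the gradient of this equation, the convexity of horospheres damps $Z$ in all directions except that of $\X$. Subtracting $\X$ times the equation supplies the missing damping, and the resulting system has a maximum principle which is uniform in $\e$. We then pass from densities to measures with leafwise integral operators that depend smoothly on $\e$ in operator norm. The contraction argument for these operators follows Ledrappier \cite{Le1} and Hamenst\"adt \cite{Ham}, and analyticity at finite $\rho$ is a routine consequence of it. The rigidity in Theorem \ref{main} iii) rests on a theorem of Yue \cite{Yue}, of which we include a short proof, and on \cite{FL,BFL,BCG}.

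Section 2 collects preliminaries. Section 3 derives Theorems \ref{main} and \ref{dens} from two propositions and proves the second of them. Equation (\ref{HJ}) is solved in Section 4, and Theorem \ref{sing} is proved in Section 5.

\section{Harmonic measures and logarithmic gradients}

Fix $a\in(0,1]$ such that the curvature is at most $-a^2$. We view leafwise tensor fields on $SM$ as $G$-equivariant families $T=(T_\xi)$ of tensor fields on $\M$, and often omit $\xi$. The operators $\nabla$, $\Div$ and $\Delta=\operatorname{tr}\nabla^2$ act on the variable $x$. Constants $C$ never depend on $x$ or $\xi$.

Let $b_\xi$ be the Busemann function, so that $\X_\xi=-\nabla b_\xi$. Its Hessian $U=-\nabla\X$ satisfies $U\X=0$ and $U\ge a$ on $\X^\perp$. We have $B=\operatorname{tr}U$, and $H=\int B\,d\m_L$ by Pesin's formula. Put $\delta_x=\delta_x(\xi,\eta)=e^{-(\xi|\eta)_x}$, where $(\xi|\eta)_x$ is the Gromov product. By definition and by angle comparison,
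\begin{gather}
\log(\delta_y/\delta_x)=-\tfrac12\big(b_\xi(y)-b_\xi(x)\big)-\tfrac12\big(b_\eta(y)-b_\eta(x)\big)\le d(x,y),\label{gromov}\\
|\X_\xi(x)-\X_\eta(x)|\le2\delta_x^a.\label{angle}
\end{gather}
For $\iota>0$, let $\HH_\iota$ be the Banach space of continuous functions (or leafwise tensor fields of a given type) on $SM$ with finite norm $\|T\|_\infty+[T]_\iota$, where
\[[T]_\iota=\sup_{x,\,\xi\ne\eta}|T_\xi(x)-T_\eta(x)|\,\delta_x(\xi,\eta)^{-\iota}.\]
By (\ref{angle}), $C^{0,\alpha}$ embeds continuously in $\HH_\iota$ for $\iota\le a\alpha$.

Call $T$ \emph{regular} if it lies in some $\HH_\iota$ and each $\nabla^lT$ exists and is bounded. By the stable manifold theorem, $\X$ is regular. Regular functions are H\"older continuous on $SM$. On unit balls we have the interpolation inequality
\begin{equation}\label{interp}
\|T\|_{C^l}\le C\|T\|_{C^0}^{1-l/n}\|T\|_{C^n}^{l/n}\qquad(l<n).
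\end{equation}
Hence the derivatives of a regular $T\in\HH_\iota$ lie in $\HH_{\iota'}$ for all $\iota'<\iota$.

We say that a probability measure $\mu$ on $SM$ has \emph{logarithmic gradient} $Z$ if its $G$-invariant lift is $k(x,\xi)\,dx\,d\nu(\xi)$, where $k$ is positive and smooth in $x$, $k(o,\xi)=1$, and $Z=\nabla\log k$ is bounded. Such a measure has full support, because every leaf is dense. If it is also flow invariant, it is the SRB measure of the reversed flow, hence equal to $\m_L$ (\cite{BR}).

Fix $\chi\in C_c^\infty(\M)$, $\chi\ge0$, whose $G$-translates sum to $1$. Then $\int f\,d\mu=\iint\chi fk\,dx\,d\nu$. Integration by parts gives
\begin{equation}\label{ibp}
\int\big(\Div Y+\<Z,Y\>\big)\,d\mu=0
\end{equation}
for every measurable leafwise $C^1$ vector field $Y$ with $Y$ and $\nabla Y$ bounded. Also, for $G$-invariant $F\ge0$,
\begin{equation}\label{mt}
\iint F(x,y,\xi)\,dy\,d\mu(x,\xi)=\iint F(y,x,\xi)\frac{k(y,\xi)}{k(x,\xi)}\,dy\,d\mu(x,\xi).
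\end{equation}
Indeed, $k(x,\xi)\,dx\,dy\,d\nu$ is $G$-invariant, so the weight $\chi(x)$ may be replaced by $\chi(y)$.

Let $\PP^\rho_t$ be the diffusion semigroup of $\LL_\rho$, with leafwise kernel $p^\xi_t(x,y)$.

\begin{prop}[\cite{Ga,Ham}; see also {\cite[Section 2]{LS17}}]\label{ham} Let $\rho<V$. The measure $\m_\rho$ is $\PP^\rho_t$-invariant, and for $\nu_\rho$-almost every $\xi$ the function $k_\rho(\cdot,\xi)$ is a positive solution of $\Div(\nabla k-\rho k\X)=0$. Moreover,
\[\ell_\rho:=\int(B-\rho)\,d\m_\rho>0.\]
\end{prop}

For fixed $\rho$, the Harnack and Schauder estimates bound $\nabla\log k_\rho$ and its derivative. Weak* limits of time averages of transition probabilities are harmonic, so uniqueness of $\m_\rho$ gives
\begin{equation}\label{ue}
\frac1T\int_0^T\PP_t^\rho f\,dt\longrightarrow\m_\rho(f)\quad\text{uniformly, for continuous }f.
\end{equation}

\begin{prop}[\cite{Le2}, \cite{PPS}]\label{patt} Let $F$ be H\"older continuous on $SM$, with pressure $P$. There is a $G$-equivariant family of nonzero finite measures $(\nu_x)_{x\in\M}$ on $\partial\M$ with
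\[\log\frac{d\nu_y}{d\nu_x}(\xi)=\lim_{T\to\infty}\Big(\int_0^{T+b_\xi(y)-b_\xi(x)}(F-P)(\Phi_t(y,\xi))\,dt-\int_0^T(F-P)(\Phi_t(x,\xi))\,dt\Big).\]
A Borel set $E$ is $\nu_x$-null if and only if $\M\times E$ is null for the lift of the equilibrium state of $F$.
\end{prop}

Let $Z$ be a regular gradient field, $Z_\xi=\nabla u_\xi$, and take $F=-\<Z,\X\>$. The limit above equals $(u_\xi-Pb_\xi)(y)-(u_\xi-Pb_\xi)(x)$. So, after normalization, $dx\,d\nu_x(\xi)$ defines a probability measure with logarithmic gradient $Z+P\X$. For $Z=0$ this is $\m_{BR}$, with logarithmic gradient $V\X$.

\section{Expansion of the harmonic measures}

Theorems \ref{main} and \ref{dens} will be deduced from the next two propositions.

\begin{prop}\label{pde} There are $\e_0,\iota_0>0$ and regular gradient fields $Z^\e$, $0\le\e\le\e_0$, solving (\ref{HJ}), such that $\e\mapsto\nabla^lZ^\e$ is $C^\infty$ from $[0,\e_0]$ to $\HH_{\iota_0}$ for every $l\ge0$.
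\end{prop}

Let $\Pi f$ denote the constant function $\m_L(f)$.

\begin{prop}\label{ker} Let $\KK f(x,\xi)=\int p^\xi(x,y)f(y,\xi)\,dy$, where $p$ is a $G$-invariant Markov kernel. Assume that, for some $\iota_1>0$ and all $x,x',\xi,\eta$,
\begin{itemize}
\item[a)] $\int|p^\xi(x,y)-p^\eta(x',y)|\,dy\le C\big(d(x,x')+\delta_x(\xi,\eta)^{\iota_1}\big)$;
\item[b)] $\int p^\xi(x,y)e^{d(x,y)}\,dy\le C$;
\item[c)] $\int p^\xi(x,y)(b_\xi(y)-b_\xi(x))\,dy\ge1$;
\item[d)] $\KK$ preserves a probability measure of full support.
\end{itemize}
Then $I-\KK+\Pi$ is invertible on $\HH_\iota$ for all small $\iota>0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{dens}] Decrease $\e_0$ so that $\e|Z^\e|\le1/2$. Proposition \ref{patt} gives a probability measure $\mu^\e$ with logarithmic gradient $Z^\e+P\X$, where $P$ is the pressure of $-\<Z^\e,\X\>$. For $Y=\X+\e Z^\e$, equation (\ref{HJ}) reads $\Div Y+\<Z^\e,Y\>=0$. Hence (\ref{ibp}) gives $P\int\<\X,Y\>\,d\mu^\e=0$, and so $P=0$. For smooth $f$, apply (\ref{ibp}) to $\nabla f$ and to $fY$:
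\[\int(\e\Delta f-\X f)\,d\mu^\e=-\int\<Y,\nabla f\>\,d\mu^\e=0.\]
Thus $\mu^\e=\m_{-1/\e}$ for $\e>0$, and $\mu^0$ is flow invariant, so $\mu^0=\m_L$.

Write the lift of $\mu^\e$ as $k^\e\,dx\,d\nu^\e$, with $\nabla\log k^\e=Z^\e$ and $k^\e(o,\cdot)=1$. Then $k^\e$ is a version of $k_{-1/\e}$, and $k^0=k_L$. The theorem now follows from Proposition \ref{pde}.
\end{proof}

We keep this notation and put $q^\e=\Div Z^\e+|Z^\e|^2$, so that $q^0=q$. Two applications of (\ref{ibp}) give, for smooth $f$,
\begin{equation}\label{qe}
\int\Delta f\,d\mu^\e=\int q^\e f\,d\mu^\e.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main} i)] It is enough to work in $\HH_\iota^*$ with $\iota\le a\alpha$ small.

\emph{Smoothness at $\e=0$.} Let $\phi\ge0$ be smooth on $[0,\infty)$, equal to $1$ near $0$ and supported in $[0,1]$. Put $\beta(x,w)=\phi(d(x,w))/\int\phi(d(x,w'))\,dw'$ and
\[s^\xi(x,z)=\int\frac{\beta(x,w)\beta(z,w)\,k^0(z,\xi)}{\int\beta(z',w)k^0(z',\xi)\,dz'}\,dw.\]
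This is a $G$-invariant Markov kernel. It vanishes for $d(x,z)>2$, and $k^0(x,\xi)s^\xi(x,z)$ is symmetric in $x,z$. Define the kernel $p$ by
\[\KK_0f(x,\xi)=\int s^\xi(x,z)f(\Phi_{-3}(z,\xi))\,dz=\int p^\xi(x,y)f(y,\xi)\,dy.\]
On the support of $p$ we have $d(x,y)\le5$ and $b_\xi(y)-b_\xi(x)\ge1$. Since $\X$ and $Z^0$ are regular, $p$ is bounded, Lipschitz in $x$ and H\"older in $\xi$. Since $\Div(k^0\X)=0$, the flow preserves $k^0dx$ on each leaf, and therefore
\[\int k^0(x,\xi)p^\xi(x,y)\,dx=k^0(y,\xi).\]
Let $\KK_\e$ be the operator with kernel
\[p^\xi(x,y)\,\frac{k^\e(y,\xi)\,k^0(x,\xi)}{k^\e(x,\xi)\,k^0(y,\xi)}.\]
It need not be Markov, but (\ref{mt}) and the preceding identity give $\mu^\e\circ\KK_\e=\mu^\e$. In particular, $\KK_0$ satisfies a)--d).

The factor multiplying $p$ is the exponential of the line integral of $Z^\e-Z^0$ from $x$ to $y$. For $d(x,y)\le5$, each of its $\e$-derivatives is bounded and uniformly $\iota_0$-H\"older in $\xi$. So $\e\mapsto\KK_\e$ is $C^\infty$ in the operator norm of $\HH_\iota$. By Proposition \ref{ker}, for small $\e\ge0$,
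\[\mu^\e=\m_L\circ(I-\KK_\e+\Pi)^{-1},\]
and the right side is $C^\infty$ in $\e$.

\emph{Analyticity at $\rho<V$.} Since $\LL_\rho b_\xi=B-\rho$, Proposition \ref{ham} and (\ref{ue}) give $T$ such that $\PP_T^\rho$ satisfies c). It satisfies d) with $\m_\rho$. The geometry and the drift are bounded, so b) holds uniformly for $t\le T$. Interior parabolic estimates give $|\nabla\PP_t^{\rho,\xi}f|\le Ct^{-1/2}\|f\|_\infty$ for $t\le T$ and bounded $f$ on $\M$, where the superscript $\xi$ indicates the leaf. This proves a) for $\xi=\eta$. Moreover,
\[\PP_T^{\rho,\xi}f-\PP_T^{\rho,\eta}f=\rho\int_0^T\PP_t^{\rho,\xi}\big((\X_\xi-\X_\eta)\PP_{T-t}^{\rho,\eta}f\big)\,dt\]
is $O(\delta_x^a\|f\|_\infty)$ at $x$, by (\ref{gromov}), (\ref{angle}) and b). So a) holds, and $I-\PP_T^\rho+\Pi$ is invertible.

For $\rho=0$ the kernel is the heat kernel $p_t$ of $\M$, which does not depend on $\xi$. The Gaussian bounds (\cite{CLY}) give $\int(p_t+\sqrt t\,|\nabla_xp_t|)e^{d(x,y)}dy\le C$ for $t\le T$. Hence $\|\PP^0_t\|\le C$ and $\|\X\PP_t^0\|\le Ct^{-1/2}$ on $\HH_\iota$. Iterating Duhamel's formula,
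\[\PP_T^{\rho'}=\sum_{n\ge0}(\rho')^n\int_{t_0+\dots+t_n=T}\PP^0_{t_0}\X\PP^0_{t_1}\cdots\X\PP^0_{t_n}\,dt_1\cdots dt_n,\]
and the $n$-th coefficient has norm at most $C^{n+1}/\Gamma(1+n/2)$. Thus $\m_{\rho'}=\m_L\circ(I-\PP_T^{\rho'}+\Pi)^{-1}$ is analytic for $\rho'$ near $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} ii)] By (\ref{qe}), $\int q\,d\m_L=0$, so we may assume $\m_L(f)=0$. We first recall why, for some $c>0$ and all Lipschitz $\psi$ supported in $\operatorname{supp}\chi$,
\begin{equation}\label{equi}
\Big|\int\psi(x)f(\Phi_{-t}(x,\xi))\,dx\Big|\le Ce^{-ct}\|\psi\|_{\rm Lip}.
\end{equation}
This is Margulis's thickening argument. Use Hopf coordinates $(\zeta,\eta,s)$, where $\zeta,\eta$ are the backward and forward endpoints and $s=b_\zeta(x)$. The Liouville measure and the volume of $\M\times\{\xi\}$ have positive, locally H\"older densities with respect to $d\lambda_o(\zeta)d\lambda_o(\eta)ds$ and $d\lambda_o(\zeta)ds$, respectively (\cite{An,PPS}). Take the product of $\psi\,dx$ with a bump probability measure in $\eta$ of fixed small radius about $\xi$. It projects to $\Psi\,\m_L$, where $\Psi$ has H\"older norm $O(\|\psi\|_{\rm Lip})$. Varying $\eta$ alone moves a vector in its strong unstable leaf, so the integral in (\ref{equi}) differs from $\int\Psi\cdot f\circ\Phi_{-t}\,d\m_L$ by $O(e^{-a\alpha t}\|\psi\|_\infty)$. Correlations of H\"older functions for $\m_L$ decay exponentially (\cite{Li}), and (\ref{equi}) follows.

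By (\ref{qe}), $\mu^\e(\X h)=\e\mu^\e(q^\e h)$ for smooth $h$. Integrating along the flow and approximating $f$ uniformly, we get
\[\mu^\e(f)-\mu^\e(f\circ\Phi_{-T})=\e\int_0^T\mu^\e(q^\e\cdot f\circ\Phi_{-t})\,dt.\]
Apply (\ref{equi}) to $\chi k^\e$ and $\chi k^\e q^\e$, and integrate against $\nu^\e$, whose mass is bounded uniformly in $\e$. The second term on the left tends to $0$ as $T\to\infty$, and the integrand on the right is $O(e^{-ct})$ uniformly in $\e$. Let $T\to\infty$, divide by $\e$, and let $\e\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} iii)] If $M$ is locally symmetric, then $k_L=e^{-Vb_\xi}$ up to normalization and $B=V$, so $q=0$. By (\ref{qe}), $\m_L$ is $\LL_\rho$-harmonic for every $\rho$.

In general $\<Z^0,\X\>=B$. Formula (\ref{ibp}) for $\m_{BR}$, applied to $\X$ and $Z^0$, gives $\int B\,d\m_{BR}=V$ and $\int\Div Z^0\,d\m_{BR}=-V^2$. Therefore
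\[\int q\,d\m_{BR}=\int|Z^0-V\X|^2\,d\m_{BR}.\]
So $q\equiv0$ forces $B\equiv V$, which is Yue's theorem. By \cite{FL,BFL,BCG}, $B$ is constant only when $M$ is locally symmetric.

If $M$ is not locally symmetric, we can thus choose a smooth $f$ with $\int qf\,d\m_L=1$. Then $(\m_L-\m_\rho)(\LL_\rho f)=1$ for all $\rho<V$. Choose a smooth $h$ with $\|h-\Delta f\|_\infty\le1/4$. We obtain
\[\tfrac12\le(\m_L-\m_\rho)(h+\rho\X f)\le C(1+|\rho|)\,\|\m_\rho-\m_L\|_{-\alpha}.\]
The upper bound and ${\bf n}_1\neq0$ now follow from i).
\end{proof}

\subsection{Proof of Proposition \ref{ker}}
By b), c) and Taylor's formula, for small $\iota$,
\[\int p^\xi(x,y)e^{-\iota(b_\xi(y)-b_\xi(x))}\,dy\le1-\iota+C\iota^2\le1-\iota/2.\]
As $\delta_x(\xi,\eta)\to0$, the difference between the two Busemann increments in (\ref{gromov}) tends to $0$ uniformly for bounded $d(x,y)$. Large $d(x,y)$ is controlled by b). Hence there is $\delta_*>0$ such that
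\[\int p^\xi(x,y)\delta_y^\iota\,dy\le(1-\iota/4)\,\delta_x^\iota\qquad\text{whenever }\delta_x\le\delta_*.\]
Using this and a) when $\delta_x\le\delta_*$, and the trivial bound otherwise, we get
\[[\KK f]_\iota\le(1-\iota/4)[f]_\iota+C\|f\|_\infty,\qquad\|\KK f\|_\infty\le\|f\|_\infty.\]
By a), the image of the unit ball of $\HH_\iota$ is equicontinuous, hence relatively compact for $\|\cdot\|_\infty$. By Hennion's theorem \cite{He}, these facts imply that the essential spectral radius of $\KK$ is less than $1$. So $I-\KK+\Pi$ is Fredholm of index $0$, and it remains to prove that it is injective.

Let $f$ be real with $f-\KK f+\Pi f=0$. Integrating against the measure in d) gives $\Pi f=0$, so $\KK f=f$. The continuous function
\[\KK(f^2)-f^2=\int p^\xi(x,y)\big(f(y,\xi)-f(x,\xi)\big)^2dy\]
is nonnegative with integral $0$, so it vanishes everywhere. By a), $p^\xi(x,\cdot)$ and $p^\xi(x',\cdot)$ overlap when $x'$ is close to $x$. Thus $f$ is constant on each leaf. The leaves are dense, so $f=\Pi f=0$. \qed

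\section{The proof of Proposition \ref{pde}}

All uniform estimates will come from the following maximum principle of Bernstein type.

\begin{lem}\label{max} There are $\kappa\in(0,a)$ and $C_0$, depending only on $(M,g)$, with the following property. Let $N\ge1$ and $0\le\e\le a/(5N^2)$. Let $Y$ be a vector field on $\M$ with $|Y|\le1$, let $h\ge0$ be a function, and let $T$ be a bounded $C^2$ tensor field such that
\begin{equation}\label{ineq}
\<\e\Delta T+\nabla_YT,T\>\ge a|T|^2-\e N(|T|+|\nabla T|)|T|-h|T|.
\end{equation}
Then $|T(x)|\le C_0\sup_ye^{-\kappa d(x,y)}h(y)$ for all $x$.
\end{lem}

\begin{proof} Put $w=|T|^2$. We have $N|\nabla T||T|\le|\nabla T|^2+N^2w/4$, $\e(N+N^2/4)\le a/4$ and $h|T|\le aw/4+h^2/a$. Hence
\[(\e\Delta+Y)w=2\<\e\Delta T+\nabla_YT,T\>+2\e|\nabla T|^2\ge aw-2h^2/a.\]
The smooth function $r=(1+d(x,\cdot)^2)^{1/2}$ has bounded gradient and Laplacian. For small $\kappa$, the function $\psi=e^{2\kappa r}$ therefore satisfies $(\e\Delta+Y)\psi\le a\psi/2$. The quotient $w/\psi$ tends to $0$ at infinity, so it attains its maximum $s$ at some point $y$. Since $w-s\psi$ is maximal at $y$,
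\[as\psi(y)-2h(y)^2/a\le as\psi(y)/2.\]
Thus $w(x)\le se^{2\kappa}\le4a^{-2}e^{2\kappa}h(y)^2/\psi(y)$.
\end{proof}

Fix $\xi$. Put $A=U+\X\otimes\X$, so that $A\ge a$, and
\[Q(Z)=\nabla|Z|^2-\operatorname{Ric}Z-(\Div Z+|Z|^2)\X,\qquad W=\nabla B-B\X.\]
For $\e>0$ and $\tau\in[0,1]$, consider the following system for a vector field $Z$ on $\M$, not assumed to be a gradient:
\begin{equation}\label{sys}
\e\Delta Z+\nabla_{\X}Z-AZ+\e Q(Z)=\tau W.
\end{equation}
By interior elliptic estimates, a solution bounded in $C^1$ has all its derivatives bounded, with bounds that may depend on $\e$.

\smallskip\noindent\emph{Step 1. An a priori bound.} Commuting derivatives and using $\nabla\X=-U$, we find that $T=\nabla^lZ$ satisfies
\begin{equation}\label{comm}
\e\Delta T+\nabla_{\X}T-A_lT=\nabla^l\big(\e\Delta Z+\nabla_{\X}Z-AZ\big)+O\Big(\e|T|+\sum_{i<l}|\nabla^iZ|\Big)
\end{equation}
for any vector field $Z$ and $\e\le1$. Here
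\[(A_lT)(e_1,\dots,e_l)=A\,T(e_1,\dots,e_l)+\sum_iT(e_1,\dots,Ue_i,\dots,e_l),\]
and $A_l\ge a$ because $U\ge0$.

Let $Z$ solve (\ref{sys}) with $\|Z\|_{C^1}\le R$, where $R\ge1$. Suppose $\e\le c/R^2$, where $c$ is a small constant depending only on $(M,g)$. For $l=0,1$ we have $|\nabla^lQ(Z)|\le CR\sum_{i\le l+1}|\nabla^iZ|$. Apply Lemma \ref{max} with $N=CR$, first to $T=Z$ with $h=|W|$, and then to $T=\nabla Z$ with $h=|\nabla W|+C|Z|$. This gives $\|Z\|_{C^1}\le C_1$, where $C_1\ge1$ does not depend on $R$. Fix $R=2C_1$ and $\e_0=c/R^2$. For $\e\le\e_0$, we have shown that
\begin{equation}\label{gap}
\|Z\|_{C^1}\le R\quad\Longrightarrow\quad\|Z\|_{C^1}\le R/2.
\end{equation}

\smallskip\noindent\emph{Step 2. Existence and uniqueness.} Fix $\e\in(0,\e_0]$. On the ball $\|Z\|_{C^1}\le R$,
\begin{equation}\label{lip}
|Q(Z)-Q(Z')|\le CR\big(|Z-Z'|+|\nabla(Z-Z')|\big),
\end{equation}
and the differential $Q'(Z)$ obeys the same bound. By Lemma \ref{max}, (\ref{sys}) has at most one solution in this ball.

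For such a solution $Z$, consider the operators
\[\e\Delta+\sigma\nabla_{\X}-\big(\sigma A+1-\sigma\big)+\sigma\e Q'(Z),\qquad0\le\sigma\le1,\]
from $C^{l+2,1/2}$ to $C^{l,1/2}$, the spaces of vector fields with uniformly bounded H\"older norms on $\M$. Lemma \ref{max} and the Schauder estimates bound them from below, uniformly in $\sigma$. The operator $\e\Delta-1$ is onto: solve the Dirichlet problem on large balls and pass to the limit with the maximum principle. By the continuity method, the operator with $\sigma=1$, which is the linearization of (\ref{sys}), is invertible.

The set of $\tau$ for which (\ref{sys}) has a solution in the ball contains $0$. It is open by (\ref{gap}) and the implicit function theorem, and closed by elliptic estimates and the Arzel\`a--Ascoli theorem. Let $Z^\e_\xi$ be the solution for $\tau=1$. By uniqueness, this family is $G$-equivariant. By the implicit function theorem, it is smooth in $\e\in(0,\e_0]$, and each $\partial_\e^j\nabla^lZ^\e_\xi$ is bounded uniformly in $\xi$ when $\e$ stays away from $0$.

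\smallskip\noindent\emph{Step 3. The solution is a gradient and satisfies (\ref{HJ}).} Let $\omega$ and $\vartheta$ be the $1$-forms dual to $Z=Z^\e_\xi$ and $\X$. Put
\[\Omega=d\omega,\qquad E=\e(\Div Z+|Z|^2)+\<\X,Z\>-B.\]
The formulas of Weitzenb\"ock and Cartan read
\[\Delta\omega-\operatorname{Ric}\omega=d\Div Z-d^*\Omega,\qquad\nabla_{\X}\omega-\omega\circ U=d\<\X,Z\>+i_{\X}\Omega.\]
They turn (\ref{sys}) into
\begin{equation}\label{forms}
dE-E\vartheta+i_{\X}\Omega-\e d^*\Omega=0.
\end{equation}
Since $d\vartheta=0$, the operator $d-\vartheta\wedge$ has square zero. Applying it to (\ref{forms}) gives
\[d\,i_{\X}\Omega-\vartheta\wedge i_{\X}\Omega-\e\,dd^*\Omega+\e\,\vartheta\wedge d^*\Omega=0.\]
As $d\Omega=0$, the same two formulas for $2$-forms yield
\[\e\Delta\Omega+\nabla_{\X}\Omega-\Omega(A\cdot,\cdot)-\Omega(\cdot,A\cdot)=O\big(\e(|\Omega|+|\nabla\Omega|)\big).\]
Lemma \ref{max} with $h=0$ shows that $\Omega=0$, so $Z$ is a gradient. Now (\ref{forms}) gives $\X E=E$. Since $E$ is bounded, $E=0$.

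\smallskip\noindent\emph{Step 4. Uniform bounds on all derivatives.} Put $Z^{(j)}=\partial_\e^jZ^\e_\xi$. We show that $T=\nabla^lZ^{(j)}$ is bounded uniformly in $\xi$ and $\e\in(0,\e_0]$, by induction on $j$ and, for fixed $j$, on $l$. For $j\ge1$,
\[\e\Delta Z^{(j)}+\nabla_{\X}Z^{(j)}-AZ^{(j)}=-\e\,\partial_\e^jQ(Z)-j\,\partial_\e^{j-1}\big(\Delta Z+Q(Z)\big).\]
Insert this, or (\ref{sys}) if $j=0$, in (\ref{comm}). The expression $\nabla^l\partial^j_\e Q(Z)$ is a combination, with bounded coefficients, of terms $\nabla^iZ^{(j)}$ with $i\le l+1$ and of products
\[\nabla^{l_1}Z^{(j_1)}\otimes\nabla^{l_2}Z^{(j_2)},\qquad j_1+j_2=j,\quad l_1+l_2\le l+1.\]
A factor not covered by the induction hypothesis is $T$ or $\nabla T$. The other factor is then $Z$ or $\nabla Z$, which is bounded by $R$. All remaining terms are bounded by induction. So $T$ satisfies (\ref{ineq}) with constants $N$ and $h$ depending only on $j$ and $l$. Lemma \ref{max} bounds $T$ for $\e\le a/(5N^2)$, and Step 2 bounds it for the other $\e$.

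Consequently $Z^\e_\xi$ extends smoothly to $\e=0$, and $Z^0_\xi$ is again a gradient solving (\ref{HJ}).

\smallskip\noindent\emph{Step 5. Dependence on $\xi$.} Subtract the systems for $\xi$ and $\eta$. By (\ref{lip}), $T=Z_\xi^\e-Z_\eta^\e$ satisfies (\ref{ineq}) with $Y=\X_\xi$, $N=CR$ and
\[h(y)=C\sum_{i\le2}|\nabla^i(\X_\xi-\X_\eta)|(y)\le C\delta_y^\kappa\le Ce^{\kappa d(x,y)}\delta_x^\kappa.\]
Here we used (\ref{gromov})--(\ref{interp}) and $\kappa<a$. Lemma \ref{max} gives $|T(x)|\le C\delta_x^\kappa$, uniformly in $\e$.

On $[0,\e_0]\times B(x,1)$, the field $T$ is thus $O(\delta_x^\kappa)$, and its derivatives in both variables are bounded. By interpolation, each of these derivatives is $O(\delta_x^{\kappa/2})$. So every $\partial_\e^j\nabla^lZ^\e$ is bounded in $\HH_{\kappa/2}$, and Taylor's formula gives Proposition \ref{pde} with $\iota_0=\kappa/2$. \qed

\section{The proof of Theorem \ref{sing}}

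Let $\mathcal G$ be the set of vectors whose forward orbit equidistributes towards $\m_L$. It is a union of leaves, and $\m_L(\mathcal G)=1$. By Proposition \ref{ham}, the restriction of $\m_\rho$ to a Borel union of leaves still annihilates every $\LL_\rho f$. Uniqueness of $\m_\rho$ gives $\m_\rho(\mathcal G)\in\{0,1\}$, and hence
\begin{equation}\label{gen}
\m_\rho(\mathcal G)=1\qquad\text{for }\rho\in\EE.
\end{equation}

\subsection{Discreteness}
Put $u=\log k_L+Hb_\xi$. Its gradient is regular, and $\X u=B-H$. By Theorem \ref{main} i), the function
\[\Theta(\rho)=\int\LL_\rho u\,d\m_\rho\]
is analytic on $(-\infty,V)$. Since $\ell_\rho>0$, the first assertion of Theorem \ref{sing} follows from the next lemma.

\begin{lem} We have $\Theta=0$ on $\EE$, and $\Theta(\rho)\le(H-\rho)\ell_\rho$ for all $\rho<V$.
\end{lem}

\begin{proof} Let $J=\nabla\log k_\rho-\rho\X$. By (\ref{ibp}), $\Theta(\rho)=-\int\<\nabla u,J\>\,d\m_\rho$. Since $\Div(k_\rho J)=0$, (\ref{ibp}) also gives $\int\<\nabla f,J\>\,d\m_\rho=0$ for regular functions $f$ on $SM$. Take $f=u\circ\Phi_t-u=\int_0^t(B-H)\circ\Phi_s\,ds$. Along the leaves, $\Phi_t$ contracts $\X^\perp$ by at least $e^{-at}$, so
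\[\Theta(\rho)=-\int\<\nabla(u\circ\Phi_t),J\>\,d\m_\rho=-\int(B-H)\circ\Phi_t\,\<\X,J\>\,d\m_\rho+O(e^{-at}).\]
Average over $t\in[0,T]$ and let $T\to\infty$. By (\ref{gen}), the limit is $0$ if $\rho\in\EE$.

Next put $u'=\log k_L+\rho b_\xi$. Since $\LL_\rho=e^{\rho b_\xi}\Div(e^{-\rho b_\xi}\nabla\,\cdot)$, the kernel $e^{-\rho b_\xi(x)}p^\xi_t(x,y)$ is symmetric. So (\ref{mt}) for $\m_L$ gives
\[1=\iint p_t^\xi(x,y)\,e^{u'(y)-u'(x)}\,dy\,d\m_L(x,\xi).\]
By Jensen's inequality and Dynkin's formula, $\int\big(\int_0^t\PP_s^\rho\LL_\rho u'\,ds\big)d\m_L\le0$. Then (\ref{ue}) gives $\int\LL_\rho u'\,d\m_\rho\le0$. Finally, $\LL_\rho u=\LL_\rho u'+(H-\rho)(B-\rho)$.
\end{proof}

\subsection{Surfaces}
Suppose that $\EE$ is infinite, hence unbounded, and let $-1/\e\in\EE$ with $\e\le\e_0$. The measure $\mu^\e$ was built from the potential $-\<Z^\e,\X\>=-B+\e q^\e$, whose pressure is $0$. By (\ref{gen}) and Proposition \ref{patt}, the equilibrium state of this potential is carried by $\mathcal G$, so it is $\m_L$. But $\m_L$ is also the equilibrium state of $-B$, whose pressure is $0$.

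H\"older potentials with the same pressure and the same equilibrium state have equal integrals over closed orbits (\cite{PPS}). Thus $q^\e$ integrates to zero over every closed orbit. Letting $\e\to0$, so does $q$. By Liv\v sic's theorem, $q=\X w$ for a H\"older function $w$. Since constant curvature implies $H=V$, the following proposition completes the proof of Theorem \ref{sing}.

\begin{prop} If $m=2$ and $q=\X w$ with $w$ H\"older continuous, then the curvature $K$ is constant.
\end{prop}

\begin{proof} Passing to a double cover, we assume that $M$ is oriented. Let $\X,X_\perp,\partial_\theta$ be the standard frame of $SM$, with $\partial_\theta$ vertical. Put $B^u(v)=B(-v)$. The strong stable and unstable bundles are spanned by
\[S=X_\perp-B\partial_\theta,\qquad S^u=X_\perp+B^u\partial_\theta,\]
and $\X,S$ is an orthonormal frame of the leaves. Let $\varpi(r)=r\log(1/r)$ for small $r$. We use the following results of Hurder--Katok \cite{HK} and Ghys \cite{Gh}: \emph{$B$ is $C^1$ on $SM$, and $dB$ has modulus of continuity $O(\varpi)$; if this modulus is $o(\varpi)$, then $K$ is constant.}

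\emph{Step 1. The structure of $q$.} Put $z=S\log k_L$. We have $\Div S=0$, and $X_\perp,\partial_\theta$ preserve $\m_L$. So (\ref{ibp}) applied to $fS$ shows that $z=-\partial_\theta B$. In particular, $z$ has modulus $O(\varpi)$. Put $\sigma=Sz-z^2/2$. From $[\X,S]=BS$ and $\X\log k_L=B$ we get
\begin{equation}\label{z}
\X z=Bz+SB,\qquad\X\sigma=2B\sigma+S^2B,\qquad q=\X B+\sigma+\tfrac32z^2.
\end{equation}

Let $\Lambda_t=\exp\int_0^tB\circ\Phi_s\,ds$. For $j\ge2$, the bounded solution of $\X h=jBh+f$ is
\[h=-\int_0^\infty\Lambda_t^{-j}f\circ\Phi_t\,dt.\]
The flow preserves volume, so $\|D\Phi_t\|\le C\Lambda_t$ and $|d\log\Lambda_t|\le C\Lambda_t$. Hence $f\mapsto h$ is bounded on $C^0$ and on $C^1$. It therefore also preserves the modulus $O(\varpi)$, as one sees by mollifying $f$ at scale $r$.

Apply $S^j$ to the Riccati equation $\X B=B^2+K$ and to the equation for $\sigma$. The functions $S^jB$ ($j\ge1$) and $S^j\sigma$ ($j\ge0$) solve equations $\X h=(j+2)Bh+f$, where $f$ is $C^1$ by induction. So they are all $C^1$. By (\ref{z}), the functions $q,\X q,Sq,S^2q$ are polynomials in $z$ with $C^1$ coefficients, and have modulus $O(\varpi)$. Since $\X B$ and $SB$ are $C^1$, it suffices to prove that $z$ has modulus $o(\varpi)$.

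\emph{Step 2. Both $w$ and $\nabla w$ have modulus $O(\varpi)$.} Integrating $q$ along forward orbits gives $Sw=-\int_0^\infty\Lambda_t^{-1}(Sq)\circ\Phi_t\,dt$. So $w$ has bounded first and second derivatives along the leaves. For points at distance $r$ on a strong unstable leaf, integration along backward orbits bounds the increment of $w$ by $C\int_0^\infty\varpi(Ce^{-at}r)\,dt=O(\varpi(r))$. Thus $w$ has modulus $O(\varpi)$.

The function $w_2=S^2w-zSw$ solves $\X w_2=2Bw_2+S^2q-zSq$, so it also has modulus $O(\varpi)$. The entries of $\nabla^2w$ in the frame $\X,S$ are
\[\X q,\qquad Sq+BSw,\qquad w_2+zSw-Bq.\]
Let $r=\angle_x(\xi,\eta)$ and $f=w(\cdot,\xi)-w(\cdot,\eta)$. On the unit ball about $x$ we obtain $\|f\|_\infty\le C\varpi(r)$ and $\|\nabla^2f\|_\infty\le C(\varpi(r)+\|\nabla f\|_\infty)$. By (\ref{interp}), $\|\nabla f\|_\infty\le C\varpi(r)$.

\emph{Step 3. A blow-up.} Suppose that $z$ does not have modulus $o(\varpi)$. It is Lipschitz along the leaves, so there are $x_n\to x_\infty$ and $\xi_n,\eta_n\to\xi$ such that
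\[r_n=\angle_{x_n}(\xi_n,\eta_n)\to0,\qquad\inf_n|z(x_n,\xi_n)-z(x_n,\eta_n)|/\varpi(r_n)>0.\]
Put $k=k_L(\cdot,\xi)/k_L(x_\infty,\xi)$. Since $k_L$ is the density of the visual measures, $\angle_x(\xi_n,\eta_n)/r_n\to k(x)$. This limit, and those below, are locally uniform on $\M$.

For a function $f$ on $SM$, write $f_n=(f(\cdot,\xi_n)-f(\cdot,\eta_n))/\varpi(r_n)$. Then $f_n\to0$ if $f$ is $C^1$, and $\limsup|f_n|\le Ck$ if $f$ has modulus $O(\varpi)$. From
\[\nabla z=(Bz+SB)\X+(\sigma+z^2/2)S\]
we get $\nabla z_n=z_n\nabla\log k+o(1)$. So, along a subsequence, $z_n\to ck$ with $c\ne0$, and $q_n\to3czk$ by (\ref{z}).

By Step 2, along a further subsequence, $w_n$ converges to a function $w_\infty$ whose absolute value and local Lipschitz constant are at most $Ck$. It satisfies $\X w_\infty=3czk$. Hence $w_\infty/(3ck)$ is a bounded Lipschitz solution on $\M\times\{\xi\}$ of
\begin{equation}\label{back}
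\X h+Bh=z.
\end{equation}

Put $e=1/(B+B^u)$, a $C^1$ function. The Riccati equations for $B$ and $B^u$ give $\X e=1-2Be$. It follows that $\X Se=-BSe-2eSB$ and $\X(ze)=-Bze+eSB+z$. So the continuous function $ze+\frac12Se$ solves (\ref{back}). Bounded solutions of (\ref{back}) are unique, since $B\ge a$. Therefore $ze+\frac12Se$ is Lipschitz on $\M\times\{\xi\}$. This leaf is dense, so the function is uniformly Lipschitz on all stable leaves.

The same then holds for $Se$ and for $SB^u=-e^{-2}Se-SB$. The flip $v\mapsto-v$ sends $S$ to $-S^u$. Hence $S^uB=SB-z/e$ is uniformly Lipschitz on unstable leaves, and so is $z$. By the local product structure, $z$ is Lipschitz on $SM$, contrary to our supposition.
\end{proof}

\end{document}
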